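# The exact growth rate of the resolvent of non-selfadjoint quadratic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resolvent of a non-selfadjoint quadratic operator can be exponentially large in the semiclassical parameter, even far from the spectrum. We compute the exponent in every dimension. Outside the sector spanned by the eigenvalues, it is the support function of an explicit set of complex times. Inside the sector, it is given by a minimax formula for generic operators, and it is infinite whenever the Hamilton matrix has a Jordan block. The proofs use the generating functions of two dual families of generalised Hagedorn wave packets, which reduce the problem to scalar integrals in one complex variable.

## 1. Introduction

Quadratic operators with complex coefficients are the basic models of non-selfadjoint spectral theory. They are the Weyl quantisations
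$$\widehat q=q^w(x,-i\varepsilon\nabla),\qquad q(z)=\tfrac12z^THz,\quad z=(x,\xi)\in\mathbb R^{2d},$$
with $H$ complex symmetric. Examples include the rotated harmonic oscillator and the Kramers–Fokker–Planck operator. Under a standard nondegeneracy condition the spectrum consists of the numbers $\varepsilon\sum_j(k_j+\frac12)\lambda_j$, $k\in\mathbb N^d$, with frequencies $\lambda_j$ in the right half-plane; see [16, 9]. It lies in the closed convex cone $\Sigma$ generated by the $\lambda_j$, which we call the spectral sector.

The spectrum does not control the resolvent. Davies [3] showed that the resolvent of the rotated oscillator is very large far from the eigenvalues. Pravda-Starov [15] located the region where this happens for elliptic quadratic operators in any dimension. Under a bracket condition, the analytic quasimodes of Dencker, Sjöstrand and Zworski [5] give lower bounds $e^{c/\varepsilon}$. Hitrik, Sjöstrand and Viola [10] proved upper bounds of size $e^{C/\varepsilon}$, or $(C/\varepsilon)^{C/\varepsilon}$ in the presence of Jordan blocks, and Viola [17] extended these to partially elliptic operators. See [12] for a survey.

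These results do not identify the exponent. Precise asymptotics are known for the one-dimensional oscillator; see [4] for the spectral projections and [2] for the resolvent. In higher dimensions, [17] gives the growth rate of the projections for simple eigenvalues. To our knowledge, the growth rate of the resolvent has remained open.

Here we determine
$$r(\zeta)=\lim_{\varepsilon\to0}\varepsilon\log\|(\widehat q-\zeta)^{-1}\|,\qquad \operatorname{Re}\zeta>0 .$$
By scaling, this is also the rate along rays to infinity for $\varepsilon=1$. Our first main result, Theorem 8, states that for $\zeta\notin\Sigma$
$$r(\zeta)=\max\{\operatorname{Re}(t\zeta):\ \pm\operatorname{Im}t\ge0,\ \|E(t)\|\ge1\}.$$
Here $E(t)$, $t\in\mathbb C$, is an explicit group of real $2d\times2d$ matrices, and the sign records on which side of $\Sigma$ the point lies.

In the interior of $\Sigma$ the eigenvalues become dense, and we exclude exponentially small neighbourhoods of them. Theorem 10 then gives the rate if the Hamilton matrix is diagonalisable and its distinct frequencies are rationally independent. Theorem 11 shows that the rate is infinite if the matrix is not diagonalisable.

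We do not treat the boundary rays of $\Sigma$. Nor do we determine the interior rate for diagonalisable matrices whose distinct frequencies satisfy a rational relation. This second exception is nongeneric, and it does not occur if $d\le2$ or if the spectrum is real.

We use the wave packet setting of Dietert, Keller and Troppmann [6]. They parametrise generalised Hagedorn wave packets [7, 13] by two Lagrangian frames and sum them into the Gaussian generating function of [8]. The Wigner transform of two such functions is then a generating function in doubled dimension. We make a similar computation for the root vectors of $\widehat q$ and of its adjoint. The result is a wave packet version of the normal form in [10, 17], and it shows that the matrix elements of the resolvent solve a scalar differential equation in complex time.

### 1.1. Outline

Chapter 2 constructs the frames and the generating functions, and derives the equation for the kernel of the resolvent. Chapter 3 analyses the two sources of growth of this kernel, namely saddle points and nearby eigenvalues. Chapter 4 contains the main theorems, and Chapter 5 gives examples. The appendix proves a steepest descent lemma.

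## 2. Wave packets for quadratic operators

### 2.1. Lagrangian frames and the classical flow

We write
$$\Omega=\begin{pmatrix}0&-\mathrm{Id}\\ \mathrm{Id}&0\end{pmatrix},\qquad F=i\Omega H,\qquad [u,v]=i\,u^T\Omega v,\qquad \omega(u)=\tfrac i2u^*\Omega u .$$
A matrix $Z\in\mathbb C^{2d\times d}$ is a *normalised Lagrangian frame* if $Z^T\Omega Z=0$ and $\frac i2Z^*\Omega Z=\mathrm{Id}$. Throughout the paper we assume
$$\operatorname{Re}H\ge0,\qquad \bigcap_{j\ge0}\ker\big(\operatorname{Re}H\,(\Omega\operatorname{Im}H)^j\big)=\{0\}.\tag{1}$$
The second condition says that the singular space of [9] is trivial. Both hold if $\operatorname{Re}H>0$.

**Lemma 1 (Frames).** *The Hamilton matrix $F$ has no eigenvalue on $i\mathbb R$. Let $L_\pm$ be its spectral subspaces for the half-planes $\pm\operatorname{Re}\lambda>0$, and write $u=u_++u_-$ accordingly.*

1. *There are normalised Lagrangian frames with $L_+=\operatorname{range}Z$ and $L_-=\operatorname{range}\overline Y$.*
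2. *For $a\in L_-$ and $b\in L_+$ one has $q(a+b)=-[Fa,b]$.*
3. *The maps $\mathbb R^{2d}\ni z\mapsto z_\pm\in L_\pm$ are real linear bijections, and $(z,w)_q=\operatorname{Re}[z_-,w_+]$ is a scalar product on $\mathbb R^{2d}$.*

*Proof.* The flow $u(t)=e^{tF}u$ preserves $[\cdot,\cdot]$, and for real $t$
$$\tfrac{d}{dt}\,\omega(u(t))=u(t)^*\operatorname{Re}H\,u(t)\ge0 .$$
If this derivative vanishes on an interval, then $\operatorname{Re}H\,u(t)=0$ and $\dot u=-\Omega\operatorname{Im}H\,u$ there. Repeated differentiation and (1) give $u=0$. So $\omega$ increases strictly along nonzero orbits, which excludes imaginary eigenvalues.

Orbits in $L_\pm$ tend to zero as $t\to\mp\infty$. Hence both subspaces are isotropic, and therefore of dimension $d$, and $\pm\omega$ is positive definite on $L_\pm$. This proves the first assertion. The second follows from $u^THv=-[Fu,v]$ and isotropy.

Since $\omega$ vanishes on real vectors, $L_\pm\cap\mathbb R^{2d}=\{0\}$, which gives the bijections. For real $z,w$ the number $[z_-,w_+]-[w_-,z_+]=[z,w]$ is imaginary, so $(\cdot,\cdot)_q$ is symmetric. Expanding $\omega(z_-)=\omega(z-z_+)$ gives $(z,z)_q=\omega(z_+)-\omega(z_-)$, which is positive for $z\ne0$. ∎

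The *frequencies* $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $F$ on $L_+$. The form $[\cdot,\cdot]$ puts $L_-$ and $L_+$ in duality and $[Fa,b]=-[a,Fb]$, so the eigenvalues on $L_-$ are $-\lambda_j$. For $t\in\mathbb C$ we define a real linear map $E(t)$ of $\mathbb R^{2d}$ by
$$(E(t)z)_-=e^{tF}z_- .$$
We let $\|E(t)\|$ be its operator norm with respect to $|z|_q=(z,z)_q^{1/2}$. Lemma 1 gives, for $\eta\in\mathbb C$ and $s\in\mathbb R$,
$$\tfrac{d}{ds}\,\tfrac12|E(s\eta)z|_q^2=-\operatorname{Re}\big(\eta\,q(E(s\eta)z)\big).\tag{2}$$
A nonincreasing real analytic function that is positive and tends to zero decreases strictly. Therefore
$$\|E(s\eta)\|<1\ \text{ for all }s>0,\quad\text{if }\operatorname{Re}(\eta q)\ge0\text{ and all }\operatorname{Re}(\eta\lambda_j)>0.\tag{3}$$
This applies in particular to $\eta=1$.

We use two published facts. The maximal realisation of $\widehat q$ on $L^2(\mathbb R^d)$ defines a contraction semigroup $e^{-t\widehat q/\varepsilon}$, $t\geq 0$ [11]. Under (1), the spectrum of
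$$\widehat q_0=\widehat q-\tfrac\varepsilon2\textstyle\sum_j\lambda_j$$
is $\{\varepsilon\sum_jk_j\lambda_j:k\in\mathbb N^d\}$ [16, 9].

### 2.2. Generating functions in phase space

A normalised frame $Z=(Q;P)$ has the normalised ground state
$$\varphi_0[Z](x)=(\pi\varepsilon)^{-d/4}\det(Q)^{-1/2}\exp\big(\tfrac i{2\varepsilon}x^TPQ^{-1}x\big).$$
On Gaussians, the operators $(T_uf)(x)=e^{iu_2^T(x-u_1/2)/\varepsilon}f(x-u_1)$ are defined for all $u=(u_1;u_2)\in\mathbb C^{2d}$. With scalar products antilinear in the first argument, they satisfy
$$T_uT_v=e^{[u,v]/2\varepsilon}T_{u+v},\qquad\langle f,T_ug\rangle=\langle T_{-\bar u}f,g\rangle,\tag{4}$$
and $T_u\varphi_0[Z]=\varphi_0[Z]$ for $u\in\operatorname{range}Z$. Using the frames of Lemma 1, we put
$$\varphi_a=T_a\varphi_0[Z]\quad(a\in L_-),\qquad\psi_b=T_{\bar b}\varphi_0[Y]\quad(b\in L_+).$$
In the notation of [6],
$$\varphi_{\overline Ys}=\sum_{k\in\mathbb N^d}(2/\varepsilon)^{|k|/2}\frac{s^k}{\sqrt{k!}}\,\varphi_k[Z,Y].$$
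Thus $\varphi_a$ generates the generalised wave packets $\varphi_k[Z,Y]$, and $\psi_b$ generates the family $\varphi_k[Y,Z]$ with the frames exchanged. The Gaussian integral $\kappa=\langle\psi_0,\varphi_0\rangle$ is nonzero and independent of $\varepsilon$. For real $z,w$, (4) gives
$$\varphi_{z_-}=e^{[z_-,z_+]/2\varepsilon}\,T_z\varphi_0,\qquad\psi_{w_+}=e^{\overline{[w_-,w_+]}/2\varepsilon}\,T_w\psi_0 .\tag{5}$$

The Wigner function is $\mathcal W(f,g)(z)=(\pi\varepsilon)^{-d}\langle f,T_{2z}\check g\rangle$, where $\check g(x)=g(-x)$. Its integrals against $1$ and $q$ are $\langle f,g\rangle$ and $\langle f,\widehat qg\rangle$.

**Proposition 2 (Dual generating functions).** *Let $\mathcal W_0(z)=\kappa(\pi\varepsilon)^{-d}e^{-2[z_-,z_+]/\varepsilon}$. Then*
$$\mathcal W(\psi_b,\varphi_a)(z)=e^{[a,b]/\varepsilon}\,\mathcal W_0(z-a-b).$$
*Consequently,*
$$\langle\psi_b,\varphi_a\rangle=\kappa\,e^{[a,b]/\varepsilon},\qquad\widehat q_0\,\varphi_{e^{tF}a}=-\varepsilon\,\partial_t\varphi_{e^{tF}a}\quad(t\in\mathbb C).\tag{6}$$

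*Proof.* From $T_u=e^{-[u_-,u_+]/2\varepsilon}T_{u_-}T_{u_+}$ we obtain $\langle\psi_0,T_u\varphi_0\rangle=\kappa e^{-[u_-,u_+]/2\varepsilon}$. Together with (4), this yields
$$\langle\psi_0,T_{-b}T_{2z}T_{-a}\varphi_0\rangle=\kappa\exp\Big(\tfrac1\varepsilon\big([a,b]-2[z_--a,z_+-b]\big)\Big),$$
which is the first formula.

By Lemma 1, $\mathcal W_0$ is a decaying even Gaussian, so we may shift contours. Integration gives the first identity in (6), as well as
$$\langle\psi_b,\widehat q\varphi_a\rangle=e^{[a,b]/\varepsilon}\Big(\kappa\,q(a+b)+\int q\,\mathcal W_0\Big).$$
The vector field $\mathcal W_0(z)Fz_-$ has divergence $(\frac2\varepsilon q-\sum_j\lambda_j)\mathcal W_0$. Hence $\int q\mathcal W_0=\frac\varepsilon2\kappa\sum_j\lambda_j$, and
$$\langle\psi_b,\widehat q_0\varphi_a\rangle=-\kappa\,[Fa,b]\,e^{[a,b]/\varepsilon}.$$
The $\psi_b$ span a dense subspace by (5), so the second identity follows. ∎

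### 2.3. The kernel of the resolvent

From now on $\varepsilon$ tends to zero along an arbitrary sequence, and $\zeta_\varepsilon$ are points of the resolvent set with $\zeta_\varepsilon\to\zeta$ and $\operatorname{Re}\zeta>0$. Replacing $\widehat q$ by $\widehat q_0$ only shifts $\zeta_\varepsilon$ by $O(\varepsilon)$. In all proofs we therefore work with $R=(\widehat q_0-\zeta_\varepsilon)^{-1}$. Since $\widehat q_0\varphi_0=0$,
$$\ell:=\liminf\varepsilon\log\|R\|\ge0.$$

For $(a,b)\in L_-\times L_+$ we define the entire functions
$$K(a,b)=\kappa^{-1}\langle\psi_b,R\varphi_a\rangle,\qquad G(t)=e^{t\zeta_\varepsilon/\varepsilon}K(e^{tF}a,b),\qquad S(t)=t\zeta+[e^{tF}a,b].$$
Let $S_\varepsilon$ be $S$ with $\zeta_\varepsilon$ in place of $\zeta$. We always identify $(a,b)$ with $(z,w)\in\mathbb R^{4d}$ through $a=z_-$ and $b=w_+$, and we set
$$N=\tfrac12|z|_q^2+\tfrac12|w|_q^2,\qquad h(t)=\operatorname{Re}S(t)-N=\operatorname{Re}(t\zeta)+(E(t)z,w)_q-N .$$
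The *height* $h$ is harmonic in $t$ and satisfies
$$h(t)\le\operatorname{Re}(t\zeta)-(1-\|E(t)\|)\,N.\tag{7}$$

**Lemma 3 (Kernel).** *For $t_1,t_2\in\mathbb C$,*
$$G(t_1)-G(t_2)=\frac1\varepsilon\int_{t_1}^{t_2}e^{S_\varepsilon(t)/\varepsilon}\,dt.\tag{8}$$
*Moreover, for all $z,w$, for every fixed $\tau>0$, and for small $\varepsilon$,*
$$\|R\|\ge|\kappa|\,|G(0)|\,e^{-N/\varepsilon},\tag{9}$$
$$\|R\|\le C_\tau\,\varepsilon^{-1}e^{\tau\operatorname{Re}\zeta_\varepsilon/\varepsilon}+(2\pi\varepsilon)^{-d}\,\big\|G(\tau)e^{-N/\varepsilon}\big\|_{L^2(dz\,dw)}.\tag{10}$$

*Proof.* By (6) we have $\varepsilon G'=-e^{S_\varepsilon/\varepsilon}$, which is (8). The bound (9) follows from (5). For (10) we write
$$R=\frac1\varepsilon\int_0^\tau e^{-t(\widehat q_0-\zeta_\varepsilon)/\varepsilon}\,dt+R\,e^{-\tau(\widehat q_0-\zeta_\varepsilon)/\varepsilon}.$$
The contraction property bounds the integral. Denote the last term by $A$. By (6), $e^{-\tau\widehat q_0/\varepsilon}\varphi_a=\varphi_{e^{\tau F}a}$, so that $|\langle T_w\psi_0,AT_z\varphi_0\rangle|=|\kappa\,G(\tau)|e^{-N/\varepsilon}$. By the coherent state resolution of the identity, the $L^2$ norm of this function is $(2\pi\varepsilon)^d$ times the Hilbert–Schmidt norm of $A$. Finally, $|\kappa|\le1$. ∎

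## 3. Analysis of the kernel

Every choice of contour in (8) gives an upper bound. For lower bounds we have to rule out cancellations. In this chapter we assume $\zeta\notin\partial\Sigma$, where the boundary is taken in $\mathbb C$. In particular, $\zeta,\lambda_1,\dots,\lambda_d$ do not all lie on one line through the origin.

### 3.1. Saddle points

We call $(a,b)$ *regular* if the critical points of $S$ are nondegenerate and have pairwise different heights.

**Lemma 4.** *Almost every pair $(a,b)$ is regular.*

*Proof.* Fix $a$ with a nonzero component in each generalised eigenspace of $F|_{L_-}$. If $(a,sb)$ has a degenerate critical point, then $-\zeta/s$ is a critical value of $t\mapsto[Fe^{tF}a,b]$. This happens for at most countably many $s\in\mathbb C$. So for almost every $b$ all critical points are nondegenerate.

Pairs of distinct nondegenerate critical points are covered by countably many pairs of holomorphic branches $t_1(b)\ne t_2(b)$, defined on balls. Suppose that two such branches have equal heights on a set of positive measure. Then $S(t_1)-S(t_2)$ is an imaginary constant on the ball. Differentiation in $b$ gives $e^{t_1F}a=e^{t_2F}a$. Hence $(t_1-t_2)\lambda_j\in2\pi i\mathbb Z$ for all $j$, and $(t_1-t_2)\zeta=S(t_1)-S(t_2)$ is imaginary. This puts $\zeta$ and all $\lambda_j$ on one line through the origin, a contradiction. ∎

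The next lemma is a form of the classical decomposition into steepest descent contours; see [14]. We need the contours to stay in a fixed compact set, so we prove it in Appendix A.

**Lemma 5 (Steepest descent).** *Let $a,b,t_1,t_2$ and $c\in\mathbb R$ range over a bounded set. There is a disc $B\subset\mathbb C$, depending only on this set, on $F$ and on $\zeta$, with the following property. Suppose that $(a,b)$ is regular, that $h(t_1),h(t_2)<c$, and that no critical point has height $c$. Then there is a path $\gamma\subset B$ from $t_1$ to $t_2$ such that either*

1. *$\max_\gamma h<c$, or*
2. *$\displaystyle\lim\varepsilon\log\Big|e^{-N/\varepsilon}\int_{t_1}^{t_2}e^{S_\varepsilon/\varepsilon}dt\Big|=\max_\gamma h>c$.*

**Proposition 6 (Mountain pass).** *Let $c>0$, and let $(z,w)$ and $t_2$ be such that $h(t_2)<c$, while $\max_\gamma h\ge c$ for every path $\gamma$ from $0$ to $t_2$. Suppose that there is $c'<c$ with*
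$$\limsup\varepsilon\log\big|G(t_2)e^{-N/\varepsilon}\big|\le c'$$
*for all pairs in a neighbourhood of $(z,w)$. Then $\ell\ge c$.*

*Proof.* Choose $\max\{0,c',h(t_2)\}<c_1<c_2<c$. Let $B$ be a disc from Lemma 5 that serves the endpoints $0,t_2$, all levels in $[c_1,c_2]$, and all pairs near $(z,w)$. By Lemma 4, the given neighbourhood contains a regular pair whose height $\tilde h$ satisfies $\tilde h(t_2)<c_1$ and $\sup_B|\tilde h-h|<c-c_2$. Also $\tilde h(0)\le0$ by (7).

Apply Lemma 5 to this pair at a noncritical level in $(c_1,c_2)$. The first alternative is impossible. In the second, the integral in (8) is exponentially larger than $G(t_2)$, and (9) gives $\ell>c_1$. Now let $c_1\to c$. ∎

### 3.2. Nearby eigenvalues

Suppose that $F$ is diagonalisable, and let $\nu=(\nu_1,\dots,\nu_n)$ list the distinct frequencies. Write $a=\sum_ja_j$ with $Fa_j=-\nu_ja_j$, and put $y_j=[a_j,b]$. Then
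$$S(t)=t\zeta+\sum_jy_je^{-t\nu_j}.$$
By (6), the function $s\mapsto K(\sum_js_ja_j,b)$ solves $(\varepsilon\sum_j\nu_js_j\partial_{s_j}-\zeta_\varepsilon)K=e^{s\cdot y/\varepsilon}$. Comparing Taylor coefficients shows that $K$ depends only on $y$:
$$K(y)=\sum_{k\in\mathbb N^n}\frac{(y/\varepsilon)^k}{k!\,(\varepsilon\,k\cdot\nu-\zeta_\varepsilon)}.\tag{11}$$
We assume that $\zeta_\varepsilon$ is not exponentially close to the spectrum, that is,
$$\varepsilon\log\operatorname{dist}(\zeta_\varepsilon,\text{spectrum})\to0.\tag{12}$$
Then $|K(y)|\le\exp\big((\sum_j|y_j|+o(1))/\varepsilon\big)$ uniformly in $y$. On certain tori this bound is attained near every point, whatever the phases of the $y_j$.

**Lemma 7 (No cancellation).** *Assume (12). Let the $\nu_j$ be linearly independent over $\mathbb Q$, and let $\zeta=\beta\cdot\nu\in\operatorname{int}\Sigma$ with $\beta\in(0,\infty)^n$. If an open set $U\subset\mathbb C^n$ meets the torus $\{|y_j|=\beta_j\text{ for all }j\}$, then*
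$$\liminf\varepsilon\log\sup_U|K|\ge\sum_j\beta_j .$$

*Proof.* The $\nu_j$ span $\mathbb C$ over $\mathbb R$, so there are real vectors $\beta^\varepsilon\to\beta$ with $\beta^\varepsilon\cdot\nu=\zeta_\varepsilon$. For the same reason, the real linear map $\theta(s)=\operatorname{Re}(\bar s\nu)$ from $\mathbb C$ to $\mathbb R^n$ is injective. Hence $\Lambda=\theta^{-1}(2\pi\mathbb Z^n)$ is discrete. By Kronecker's theorem, the range of $\theta$ is dense modulo $2\pi\mathbb Z^n$. With componentwise products, define
$$g(s)=\varepsilon\exp\Big(-\frac1\varepsilon\sum_j\beta_j^\varepsilon\big(1+i\theta_j(s)\big)\Big)\,K\big(\beta^\varepsilon e^{i\theta(s)}\big).$$
We have $|g|\le e^{o(1)/\varepsilon}$. Termwise differentiation of (11) gives
$$\partial_{\bar s}\,g=\tfrac i2\chi,\qquad\chi(s)=\exp\Big(\frac1\varepsilon\sum_j\beta_j^\varepsilon\big(e^{i\theta_j(s)}-1-i\theta_j(s)\big)\Big).$$
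The function $\chi$ is exponentially small on compact subsets of $\mathbb C\setminus\Lambda$.

Suppose that the assertion fails. Then, along a subsequence, $g$ is exponentially small on some closed disc $D\subset\mathbb C\setminus\Lambda$. Choose $\rho>0$ with $\Lambda\cap\{|s|\le\rho\}=\{0\}$. Choose also a connected open set $V\Subset\mathbb C\setminus\Lambda$ that contains $D$ and the circle $|s|=\rho$.

The Cauchy transform of $\frac i2\chi1_V$ is exponentially small. Subtracting it from $g$ leaves a holomorphic function on $V$ that is bounded by $e^{o(1)/\varepsilon}$ and is exponentially small on $D$. By the two constants theorem, it is exponentially small on the circle, and so is $g$. Stokes' theorem now shows that $\int_{|s|<\rho}\chi\,dA$ is exponentially small.

On the other hand, $|\chi(s)|\le e^{-c|s|^2/\varepsilon}$ for $|s|\le\rho$. Rescaling and dominated convergence give
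$$\frac1\varepsilon\int_{|s|<\rho}\chi\,dA\ \longrightarrow\ \int_{\mathbb C}\exp\Big(-\tfrac12\sum_j\beta_j\theta_j(s)^2\Big)dA>0,$$
a contradiction. ∎

## 4. Growth of the resolvent

### 4.1. Outside the spectral sector

Our first theorem needs no assumption on the frequencies or on the Jordan structure.

**Theorem 8.** *Assume (1), and let $\zeta_\varepsilon\to\zeta\notin\Sigma$ with $\operatorname{Re}\zeta>0$. Then*
$$\lim_{\varepsilon\to0}\varepsilon\log\|(\widehat q-\zeta_\varepsilon)^{-1}\|=r(\zeta):=\max\{\operatorname{Re}(t\zeta):\ \pm\operatorname{Im}t\ge0,\ \|E(t)\|\ge1\}.$$
*The upper sign applies if $\arg\zeta>\max_j\arg\lambda_j$, and the lower sign if $\arg\zeta<\min_j\arg\lambda_j$.*

*Proof.* We treat the upper sign, the other case being symmetric. On the sector $\{\operatorname{Im}t\ge0,\ \operatorname{Re}(t\zeta)\ge0\}$, every $\operatorname{Re}(t\lambda_j)$ is bounded below by a positive multiple of $|t|$. So $E(t)\to0$ as $t\to\infty$ in this sector. The maximum $c=r(\zeta)$ therefore exists, and $c\ge0$ because $E(0)=\mathrm{Id}$. By definition,
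$$\|E(t)\|<1\quad\text{if }\operatorname{Im}t\ge0\text{ and }\operatorname{Re}(t\zeta)>c.\tag{13}$$

Rotate $i\bar\zeta$ slightly counterclockwise to obtain $\eta$ with $\operatorname{Re}(\eta\zeta)<0$ and all $\operatorname{Re}(\eta\lambda_j)>0$. For $\tau>0$, let $\gamma_\tau$ consist of the segment from $\tau$ to $t_1=\tau+i\bar\zeta s_1$, followed by the ray $t_1+\mathbb R_+\eta$. We take $s_1>0$ so large that $\|E\|\le\frac12$ on the ray. On the segment, $\operatorname{Re}(t\zeta)=\tau\operatorname{Re}\zeta$. For fixed small $\varepsilon$, $G$ tends to zero along the ray, because $e^{tF}a\to0$ and $e^{t\zeta_\varepsilon/\varepsilon}\to0$.

*Upper bound.* Let $\tau>c/\operatorname{Re}\zeta$. By (13), $\|E\|\le1-\delta$ on $\gamma_\tau$ for some $\delta>0$. Using (8) along $\gamma_\tau$, together with (7), we get
$$|G(\tau)|e^{-N/\varepsilon}\le\exp\big((\tau\operatorname{Re}\zeta+o(1)-\delta N)/\varepsilon\big)$$
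uniformly in $z,w$. By (10), $\limsup\varepsilon\log\|R\|\le\tau\operatorname{Re}\zeta$. Now let $\tau\operatorname{Re}\zeta\downarrow c$.

*A saddle point.* Since $\ell\ge0$, we may assume $c>0$ for the lower bound. Let $t_0$ be a maximiser. Then $\operatorname{Im}t_0>0$ by (3), and $\|E(t_0)\|=1$ by (13). Choose $z_0$ such that $z_0$ and $w_0=E(t_0)z_0$ are unit vectors for $|\cdot|_q$.

The function $m(t)=(E(t)z_0,w_0)_q-1$ is harmonic and nonconstant, and it vanishes at $t_0$. By (13), it is nonpositive on a small half-disc about $t_0$ in $\{\operatorname{Re}(t\zeta)\ge c\}$. By Hopf's boundary lemma, there is $\sigma>0$ with $\sigma^2\nabla m(t_0)=-\nabla\operatorname{Re}(t\zeta)$. For $(z,w)=\sigma(z_0,w_0)$ we thus have
$$h(t)=\operatorname{Re}(t\zeta)+\sigma^2m(t),\qquad h(t_0)=c,\qquad\nabla h(t_0)=0 .$$

*The saddle cannot be avoided.* Take $\tau=c/\operatorname{Re}\zeta$, with $s_1$ so large that $t_0$ is an interior point of the segment of $\gamma_\tau$. Put $t_2=t_1+\eta$, and let $\gamma$ be the polygonal path through $0,\tau,t_1,t_2$. By (3), (7) and (13), $h\le c$ on $\gamma$ and $h(t_2)<c$.

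Suppose that some path in $\{h<c\}$ leads from $t_2$ back to $0$. Together with $\gamma$ it forms a closed curve in $\{h\le c\}$. In a small disc about $t_0$ this curve is a diameter, traversed once. Its winding numbers on the two half-discs differ by one, so one half-disc lies in a bounded component of its complement. The maximum principle gives $h\le c$ on this half-disc. As $h$ is nonconstant, Hopf's lemma gives $\nabla h(t_0)\ne0$, a contradiction.

Finally, integration from $t_2$ along the ray shows that for all pairs
$$\limsup\varepsilon\log\big|G(t_2)e^{-N/\varepsilon}\big|\le\operatorname{Re}(t_2\zeta)<c .$$
Proposition 6 yields $\ell\ge c$. ∎

The contraction condition $\|E(t)\|\le1$ is the boundedness criterion for $e^{-t\widehat q/\varepsilon}$ studied by Aleman and Viola [1]. Theorem 8 thus relates resolvent growth to the times at which the evolution is bounded, in the spirit of Pólya's indicator theorem. It gives a true limit, rather than only an exponential type.

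**Corollary 9.** *On each side of $\Sigma$ in the right half-plane, $r$ is convex and positively homogeneous of degree one. On the upper side, $r(\zeta)>0$ if and only if $q$ takes a nonzero value on $\mathbb R^{2d}$ whose argument exceeds $\arg\zeta$. The lower side is analogous.*

*Proof.* The first assertion holds for any support function. For the second, consider directions with $0\le\arg\eta<\frac\pi2-\arg\zeta$. If $q$ takes no such value, then (3) applies to all of them, and $r(\zeta)=0$. Otherwise $\operatorname{Re}(\eta q(z))<0$ for one of them and some $z$. Then (2) gives $\|E(s\eta)\|>1$ for small $s>0$. ∎

### 4.2. Inside the spectral sector

Inside $\Sigma$, there is no direction in which both $e^{tF}|_{L_-}$ and $e^{t\zeta/\varepsilon}$ decay. We instead stop the contour at a finite point and use (11). For diagonalisable $F$, define the convex majorant
$$h^+(t)=\operatorname{Re}(t\zeta)+\sum_j\big|y_je^{-t\nu_j}\big|-N\ \ge\ h(t).$$

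**Theorem 10.** *Assume (1). Let $F$ be diagonalisable, and let its distinct frequencies be linearly independent over $\mathbb Q$. If $\zeta_\varepsilon\to\zeta\in\operatorname{int}\Sigma$ and $\varepsilon\log\operatorname{dist}(\zeta_\varepsilon,\operatorname{spec}\widehat q)\to0$, then*
$$\lim_{\varepsilon\to0}\varepsilon\log\|(\widehat q-\zeta_\varepsilon)^{-1}\|=r(\zeta):=\sup_{z,w\in\mathbb R^{2d}}\ \inf_\gamma\ \max\Big\{\max_\gamma h,\ h^+(\gamma(1))\Big\}<\infty .$$
*The infimum is taken over all paths $\gamma:[0,1]\to\mathbb C$ with $\gamma(0)=0$. Without rational independence, $r(\zeta)$ is still an upper bound for the upper limit.*

*Proof.* Denote the infimum by $\varrho(z,w)$. Polygonal paths suffice to compute it. We have $r(\zeta)\ge\varrho(0,0)=0$. Fix $T>0$ such that $\sum_j|y_j|e^{-T\operatorname{Re}\nu_j}\le N/2$ for all $z,w$. The path $[0,T]$ shows that $r(\zeta)\le T\operatorname{Re}\zeta$. By (11) and (12),
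$$|G(t)|e^{-N/\varepsilon}\le e^{(h^+(t)+o(1))/\varepsilon},\tag{14}$$
uniformly in $z,w$ and locally uniformly in $t$.

*Upper bound.* Fix $\tau\in(0,T)$. Integrating from $\tau$ to $T$ and using (3), (7) and (14), we find $C,\delta>0$ with
$$|G(\tau)|e^{-N/\varepsilon}\le e^{(C-\delta N)/\varepsilon}.$$
So the complement of a large ball in $\mathbb R^{4d}$ contributes a bounded amount to (10).

For each point of the closed ball, choose a path whose value in the minimax is below $r(\zeta)+\tau$. The same path works in a neighbourhood, so finitely many paths suffice. Since $h\le\tau\operatorname{Re}\zeta$ on $[0,\tau]$, (8) and (14) give
$$|G(\tau)|e^{-N/\varepsilon}\le\exp\big((r(\zeta)+\tau+\tau\operatorname{Re}\zeta+o(1))/\varepsilon\big)$$
uniformly on the ball. Apply (10) and let $\tau\to0$.

*Reduction of the lower bound.* Put $f(z,w)=\inf_th^+(t)$. If $\varrho(z,w)>\max\{f(z,w),0\}$, choose $t_2$ with $h^+(t_2)<\varrho(z,w)$. Every path from $0$ to $t_2$ then reaches height $\varrho(z,w)$. Proposition 6 and (14) give $\ell\ge\varrho(z,w)$. It therefore remains to prove that $\ell\ge f$ everywhere.

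The function $f$ is lower semicontinuous. Indeed, given $\delta>0$, all pairs sufficiently close to $(z,w)$ satisfy $|\tilde y_j|\ge e^{-\delta\operatorname{Re}\nu_j}|y_j|$, and then
$$\tilde h^+(t)\ge h^+(t+\delta)-\delta\operatorname{Re}\zeta-|\tilde N-N|.$$
So it is enough to prove $\ell\ge f$ almost everywhere.

*Generic pairs.* We may assume that the pair is regular and that all $y_j\ne0$. For fixed $a$, the map $b\mapsto y$ is then a linear surjection. Since $\zeta$ is a combination of the $\nu_j$ with positive coefficients, and the $\nu_j$ span $\mathbb C$ over $\mathbb R$, the function $h^+$ is coercive and has a positive definite Hessian. Its minimiser $t_*$ is a real analytic function of the $|y_j|$. Write $y_je^{-t_*\nu_j}=\beta_je^{i\theta_j}$ with $\beta_j>0$. Then
$$\beta\cdot\nu=\zeta,\qquad f+N=\operatorname{Re}(t_*\zeta)+\sum_j\beta_j.\tag{15}$$
For almost every $y$ we have $\theta\notin2\pi\mathbb Z^n$, and hence $h(t_*)<f$.

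Moreover, for almost every $y$ no critical point of $S$ has height $f$. Otherwise, by real analyticity, $\operatorname{Re}S(t_c(y))=f+N$ on an open set, for some holomorphic branch $t_c$ of critical points. Comparing differentials gives $y_je^{-t_c\nu_j}=\beta_j$ for all $j$. Taking moduli shows that $t_c=t_*$. Thus $\theta\in2\pi\mathbb Z^n$ on an open set, which is impossible.

*Conclusion.* Fix a pair with all these properties, and suppose that $\ell<f$. Then $h(0)\le0\le\ell<f$, so Lemma 5 applies to the endpoints $0,t_*$ at the level $f$. In its second alternative, (8), (9) and (14) would give $\ell>f$. Hence some path from $0$ to $t_*$ stays strictly below $f$. The same path does so uniformly for all nearby pairs.

Pass to a subsequence with $\varepsilon\log\|R\|\to\ell$. By (8) and (9), there is $\delta>0$ such that $|G(t_*)|\le e^{(f+N-\delta)/\varepsilon}$ uniformly for nearby pairs. Here $t_*$, $f$ and $N$ are those of the fixed pair. By (15), this means that
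$$|K|\le\exp\Big(\frac1\varepsilon\Big(\sum_j\beta_j-\frac\delta2\Big)\Big)$$
on a neighbourhood of $\beta e^{i\theta}$ in $\mathbb C^n$, for small $\varepsilon$. This contradicts Lemma 7. ∎

The larger upper bound $(C/\varepsilon)^{C/\varepsilon}$ of [10] has the correct order for every operator with a Jordan block, throughout the interior of the sector.

**Theorem 11.** *Assume (1), and suppose that $F$ is not diagonalisable. If $\zeta_\varepsilon\notin\operatorname{spec}\widehat q$ and $\zeta_\varepsilon\to\zeta\in\operatorname{int}\Sigma$, then there is $c>0$ such that $\|(\widehat q-\zeta_\varepsilon)^{-1}\|\ge\varepsilon^{-c/\varepsilon}$ for small $\varepsilon$.*

*Proof.* By duality, $F|_{L_-}$ is not diagonalisable. Choose $u,u_0\in L_-$ with $(F+\lambda)u=u_0\ne0$ and $(F+\lambda)u_0=0$. Let $u',u''\in L_-$ be eigenvectors belonging to frequencies $\lambda',\lambda''$ on the two edges of $\Sigma$. None of $u_0,u',u''$ is a multiple of $u$. After rescaling $u'$ and $u''$, we can therefore find $b\in L_+$ with
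$$[u,b]=0,\qquad[u_0,b]=[u',b]=[u'',b]=1 .$$

Since $\zeta$ is an interior point, there are $k=k(\varepsilon)\in\mathbb N^3$ with $k_1\ge c_0/\varepsilon$ and $|k|\le C/\varepsilon$ such that the eigenvalue $\mu=\varepsilon(k_1\lambda+k_2\lambda'+k_3\lambda'')$ of $\widehat q_0$ satisfies $0<|\zeta_\varepsilon-\mu|\le C\varepsilon$.

Put $a=s_1u+s_2u'+s_3u''$. Since $e^{tF}u=e^{-t\lambda}(u+tu_0)$, the coefficient of $s^k$ in $K(e^{tF}a,b)$ equals $e^{-t\mu/\varepsilon}p(t)$ for a polynomial $p$. The equation $\varepsilon G'=-e^{S_\varepsilon/\varepsilon}$ becomes
$$(\zeta_\varepsilon-\mu)\,p+\varepsilon p'=-\frac{t^{k_1}}{\varepsilon^{|k|}k!}.$$
Its unique polynomial solution satisfies
$$|p(0)|=\frac{\varepsilon^{k_1}k_1!}{\varepsilon^{|k|}k!\;|\zeta_\varepsilon-\mu|^{k_1+1}}\ge e^{-C'/\varepsilon}\,k_1!,$$
where we used $\varepsilon^{|k|}k!\le(\varepsilon|k|)^{|k|}$. Cauchy's estimate on $|s_j|=1$ and (9) give $|p(0)|\le e^{C''/\varepsilon}\|R\|$. The claim follows from Stirling's formula. ∎

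## 5. Examples

### 5.1. The Kramers–Fokker–Planck operator

At critical damping the symbol is
$$q=\tfrac12(x_2^2+\xi_2^2)+\tfrac i2(x_2\xi_1-x_1\xi_2)=v^*Mv,\qquad v=\frac{x+i\xi}{\sqrt2},\quad M=\frac12\begin{pmatrix}0&-1\\1&2\end{pmatrix}.$$
Condition (1) holds. In the coordinate $v$, the norm $|\cdot|_q$ is Euclidean and $E(t)=e^{-tM}$. The matrix $M-\frac12\mathrm{Id}$ is nilpotent of norm one. Hence $\Sigma=[0,\infty)$ and
$$\log\|E(t)\|=-\tfrac12\operatorname{Re}t+\operatorname{arsinh}\big(\tfrac12|t|\big).$$
For nonreal $\zeta$ in the right half-plane, Theorem 8 gives
$$r(\zeta)=\max_{s\ge0}\Big(s\operatorname{Re}\zeta-|\operatorname{Im}\zeta|\sqrt{4\sinh^2(s/2)-s^2}\Big).$$
Near the imaginary axis this is asymptotic to $\frac{\sqrt3}2(\operatorname{Re}\zeta)^2/|\operatorname{Im}\zeta|$. It diverges as $\zeta$ approaches the positive real axis.

### 5.2. Rotated oscillators

Let $d=1$ and $q_1=\frac12(e^{-i\vartheta}\xi^2+e^{i\vartheta}x^2)$ with $0<\vartheta<\frac\pi2$, so that $\lambda_1=1$. Here $E(is)=\cos s-J\sin s$ with $J^2=-\mathrm{Id}$. By (2), $|z|_q^2=\operatorname{Re}q_1(z)$, and the symmetric part of $J$ has the eigenvalues $\pm\tan\vartheta$. It follows that
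$$\log\|E(t)\|=-\operatorname{Re}t+\operatorname{arsinh}\big(\tan\vartheta\,|\sin\operatorname{Im}t|\big),$$
and therefore
$$r_1(\zeta)=\max_{0\le s\le\pi/2}\Big(\operatorname{Re}\zeta\,\operatorname{arsinh}(\tan\vartheta\sin s)-s\,|\operatorname{Im}\zeta|\Big).$$
As $\zeta\to1$, this tends to $g_1=\frac12\log\frac{1+\sin\vartheta}{1-\sin\vartheta}$, the growth rate of the spectral projections found in [4].

Now let $d=2$ and $q=q_1(x_1,\xi_1)+\frac12e^{i\alpha}(x_2^2+\xi_2^2)$ with $0<\alpha<\vartheta$. The projections belonging to eigenvalues near $\zeta=\beta_1+\beta_2e^{i\alpha}$ grow at the rate $g_1\beta_1$. Restricting to the ground state in $x_2$ shows that $r(\zeta)\ge r_1(\zeta)$. As $\zeta\to e^{i\alpha}$ inside $\Sigma$, we have $g_1\beta_1\to0$, whereas $r_1(\zeta)\to r_1(e^{i\alpha})>0$.

Thus, even among the eigenvalues, the resolvent can be exponentially larger than all nearby spectral projections. The maximum along the path in Theorem 10 accounts for this effect.

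## Appendix A. Proof of Lemma 5

*Confinement.* We first show that there is $c_0>0$, independent of $a,b,t$, such that $\max|S-S(t)|\ge c_0$ on every curve from $t$ to a point at distance one from $t$.

The functions $p=S(t+\cdot)-S(t)$ belong to a fixed finite-dimensional space of entire functions. They satisfy
$$\prod_j(\partial+\lambda_j)\,p'=\zeta\prod_j\lambda_j\ne0,$$
so their norms are bounded below. If the claim failed, a sequence of normalised functions of this kind would tend to zero uniformly on curves from $0$ to the unit circle. A limit point would be a nonzero entire function with a zero on every circle $|s|=\rho\le1$. This is impossible.

*Descent curves.* Choose $\alpha\in(-\frac\pi4,\frac\pi4)$ with the following property: for each critical point $t_c$ with $h(t_c)>c$, the line $S(t_c)+e^{i\alpha}\mathbb R$ contains neither $S(t_1)$ nor the value of $S$ at another critical point. By regularity and $h(t_1)<c$, this excludes only countably many $\alpha$.

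A *descent curve* is a curve along which $S$ moves monotonically in the direction $-e^{i\alpha}$. One such curve starts at each noncritical point, and two start at each critical point. Consider descent curves that start on the segment $I=[t_1,t_2]$, may pass through critical points, and stay above height $c-1$. The total variation of $S$ on them is uniformly bounded. By the confinement estimate, they all lie in one open disc $B\supset I$, which depends only on the stated data.

*Construction of the path.* Put $U=B\cap\{h<c\}$. The descent curve from a point of $I$ either reaches $U$ or first arrives at a critical point $t_c$ with $h(t_c)>c$. In the second case we call the starting point exceptional.

There are finitely many critical points in $B$. A point that leads to $t_c$ is a zero of $\operatorname{Im}\big(e^{-i\alpha}(S-S(t_c))\big)$. This function is real analytic on $I$ and does not vanish at $t_1$. So there are finitely many exceptional points. By the choice of $\alpha$, both descent curves from such a $t_c$ reach $U$ without meeting another critical point. Together they form an arc $\Gamma(t_c)$ with endpoints in $U$.

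Away from the exceptional points, the component of $U$ that is reached is locally constant on $I$. Near an exceptional point, the descent curves pass close to $t_c$ and then follow one of the two halves of $\Gamma(t_c)$. This is seen in the Morse coordinate $s$ with $S=S(t_c)-e^{i\alpha}s^2$.

Consider the graph whose vertices are the components of $U$ and whose edges are the arcs $\Gamma(t_c)$. We have shown that the components containing $t_1$ and $t_2$ are connected in this graph. Take a shortest edge path between them, and join its arcs inside $U$ to obtain $\gamma$.

*Asymptotics.* If no edge is used, the first alternative holds. Otherwise each arc is used at most once. By regularity, $h$ then attains its maximum on $\gamma$ at a single critical point $t_c$, which is passed once.

The phase $S_\varepsilon=S+t(\zeta_\varepsilon-\zeta)$ has a nondegenerate critical point $t_c^\varepsilon\to t_c$. After an $o(1)$ deformation of $\gamma$ near $t_c$, the saddle point method gives
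$$\int_\gamma e^{S_\varepsilon/\varepsilon}\,dt=\sqrt\varepsilon\,\big(A+o(1)\big)\,e^{S_\varepsilon(t_c^\varepsilon)/\varepsilon},\qquad A\ne0 .$$
Since $S_\varepsilon(t_c^\varepsilon)\to S(t_c)$, the second alternative holds. ∎
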